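\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{assumption}[equation]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title[The Canham Problem without Gluing]{The Canham Problem without Gluing:\\ Comparison Surfaces from a Single Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kusner-McGrath that the bending energy $\Wcal$ has a smoothly embedded minimizer for every genus $g$ and isoperimetric ratio $v\in(0,1)$. As in the earlier proofs, a criterion of Mondino-Scharrer leaves the task of finding comparison surfaces with $\Wcal<8\pi$. Ours are inversions of the level sets $\tau\cosh(\tau^{-1}\log|x|)=f(x/|x|)$, where $f$ is a fixed truncation of the distance to any $g+1$ points of $\Sph^2$. The energy bound follows from a pointwise identity and the divergence of $\int dr/r$.
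\end{abstract}

\maketitle

\section{Introduction}
\label{Sintro}

The models of Canham \cite{Canham} and Helfrich \cite{Helfrich} describe a closed lipid membrane as a surface which bends as little as its area and enclosed volume allow. They lead to a geometric question:
\begin{center}
\emph{Is the infimum of the bending energy attained by an embedded surface\\ when the genus and the isoperimetric ratio are held fixed?}
\end{center}

\noindent
Here a closed embedded surface $S\subset\R^3$ enclosing volume $\Vol(S)$ has isoperimetric ratio and bending (or Willmore) energy
\begin{align*}
v(S):=36\pi\frac{\Vol(S)^2}{\Area(S)^3},\qquad
\Wcal(S):=\frac14\int_S H^2\,d\sigma,
\end{align*}
where $H$ is the sum of the principal curvatures. Schygulla \cite{Schygulla} settled genus zero. For higher genus, Keller-Mondino-Rivi\`ere \cite{KMR} and Mondino-Scharrer \cite{MS} reduced the question to finding competitors with $\Wcal<8\pi$. Scharrer \cite{Scharrer} found these in genus one, and Kusner-McGrath \cite{KM} in every genus, obtaining the following result.

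\begin{theorem}
\label{TMain}
For every integer $g\geq0$ and every $v\in(0,1)$, the class of closed, smoothly embedded genus $g$ surfaces $S\subset\R^3$ with $v(S)=v$ contains a minimizer $\underline S_{g,v}$ of $\Wcal$, and $\Wcal(\underline S_{g,v})<8\pi$.
\end{theorem}

\noindent
The purpose of this note is to give a simpler proof. We start from the same reduction as \cite{KM} and replace the whole construction of the competitors. Apart from that reduction, the only result we quote is the invariance of $\Wcal$ under inversions.

\subsection*{Outline of our method}

Two nearby spheres joined by $g+1$ small bridges form a genus $g$ surface with small $v$ and with energy close to $8\pi$, an example which goes back to K\"uhnel-Pinkall \cite{KP}. The difficulty is to make the energy strictly less than $8\pi$.

Kusner-McGrath do this in $\Sph^3$. They take singular solutions of the linearized Willmore equation, match their asymptotics to those of catenoids, glue at an intermediate scale, and estimate the errors. Scharrer-West \cite[Section 6]{SW} gave a second proof, based on a construction of Ndiaye-Sch\"atzle. It begins with a piece of catenoid capped by two tangent spheres, whose energy is visibly below $8\pi$. One must then make the spheres concentric by a M\"obius transformation, show that the transformed bridge is narrow enough for $g+1$ copies to fit, and smooth the seams.

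Instead of assembling a surface from pieces, we write down its equation. A Euclidean catenoid of waist $\tau$ is given by $\tau\cosh(t/\tau)=r$, where $t$ is the height and $r$ is the distance to the axis. We read $t$ as $\log|x|$ and replace $r$ by a function $f$ on $\Sph^2$, independent of $\tau$, which near each of $g+1$ points is the distance to that point:
\begin{align*}
S_\tau=\{e^tp\ :\ p\in\Sph^2,\ t\in\R,\ \ \tau\cosh(t/\tau)=f(p)\}.
\end{align*}
This is a regular level set, so it is smooth and embedded from the outset. There is no linearized equation to solve, no matching or smoothing, and no normalization of the bridges.

The surface consists of two radial graphs $|x|=e^{\pm u}$. When their energy densities are added, the cross terms cancel (Lemma \ref{Lgraph}). Of the two remaining terms, one is $2/\sqrt{1+|\nabla u|^2}$. Its integral is less than $8\pi$, by at least a multiple of $\tau^2|\log\tau|$. The integral of the other is $O(\tau^2)$.

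\subsection*{Outline of our paper}

Section \ref{Snotation} fixes $f$ and states the two quoted results. Section \ref{Sgraph} contains the energy identity, which we apply to $S_\tau$ in Section \ref{Slevel}. In Section \ref{Sproof} we adjust the isoperimetric ratio by an inversion and deduce Theorem \ref{TMain}.

\subsection*{Acknowledgements}

The plan of treating small $v$ first and then applying M\"obius transformations is that of \cite{KM}, and the behavior of $v$ under inversions, which we prove in the case needed, is described in \cite[Section 1]{MS}. The energy estimate closest to ours is due to Heller-Heller \cite[Section 8]{HH}. For a problem with a conformal constraint in high genus, they join two graphs over $\Sph^2$ by necks with the profile of the rotational minimal annuli in $\Sph^2\times\R$, and obtain an energy deficit with the same leading term as in Lemma \ref{Lenergy}. Thus neither the doubled sphere nor the size of the deficit is new. Our contribution is the level set $S_\tau$ and the short argument it allows.

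\section{Notation and conventions}
\label{Snotation}

Let $\Sph^2\subset\R^3$ be the unit sphere, with gradient $\nabla$ and divergence $\Div$. We write $d\sigma$ for the area element of whichever surface we integrate over, and $|\Omega|$ for the area of $\Omega\subset\Sph^2$. Closed surfaces are understood to be connected.

\begin{notation}
Fix $g\geq0$, put $m:=g+1$, and let $L\subset\Sph^2$ be any set of $m$ points. Let $r:\Sph^2\to[0,\pi]$ be the geodesic distance to $L$. Choose $\delta\in(0,1)$ so that the disks of radius $3\delta$ about the points of $L$ are disjoint. Choose a smooth nondecreasing $\phi:\R\to\R$ which is the identity on $(-\infty,\delta]$ and is constant on $[2\delta,\infty)$, and set
\begin{align*}
f:=\phi\circ r.
\end{align*}
Then $f$ is smooth on $\Sph^2\setminus L$. It equals $r$ on $\{r\leq\delta\}$, is at least $\delta$ elsewhere, and equals its maximum on the nonempty open set $\{r>2\delta\}$.
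\end{notation}

\begin{assumption}
We always take $0<\tau<\delta/2$. Constants $C$ may depend on $L$, $\delta$ and $\phi$, but not on $\tau$.
\end{assumption}

\subsection*{Quoted results}

For $a\in\R^3$, let $I_a(x):=(x-a)/|x-a|^2$. It is classical \cite{Blaschke,White} that for every closed smooth surface $S\subset\R^3$,
\begin{align}
\label{Einv}
\Wcal(I_a(S))=\Wcal(S)\qquad\text{whenever }a\notin S.
\end{align}
The reduction mentioned in the introduction is the following.

\begin{theorem}[{Mondino-Scharrer \cite[Theorem 1.2]{MS}}]
\label{TMS}
Let $g\geq0$ be an integer and $\lambda>(36\pi)^{1/3}$. If the infimum of $\Wcal$ over smooth immersions of a closed genus $g$ surface into $\R^3$ with $\Area/\Vol^{2/3}=\lambda$ is less than $8\pi$, then it is attained by a smooth embedding.
\end{theorem}

\section{Radial graphs and their Willmore energy}
\label{Sgraph}

The \emph{radial graph} of a smooth function $u$ on an open set $\Omega\subset\Sph^2$ is
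\begin{align*}
\Gamma^u_\Omega:=\{e^{u(p)}p\ :\ p\in\Omega\}\subset\R^3.
\end{align*}

\begin{lemma}
\label{Lgraph}
With $w:=\sqrt{1+|\nabla u|^2}$ and $h:=\Div(\nabla u/w)$, the area element of $\Gamma^u_\Omega$ is $e^{2u}w\,d\sigma$, and
\begin{align*}
\Wcal(\Gamma^u_\Omega)+\Wcal(\Gamma^{-u}_\Omega)=\int_\Omega\Big(\frac2w+\frac{h^2w}{2}\Big)\,d\sigma.
\end{align*}
\end{lemma}

\begin{proof}
The map $p\mapsto e^{u(p)}p$ induces the metric $e^{2u}(g_{\Sph^2}+du^2)$, which gives the area element. The graph is the zero set of $\log|x|-u(p)$, where $p=x/|x|$. The normalized Euclidean gradient of this function is
\begin{align*}
N(x)=\frac{p-\nabla u(p)}{w(p)},
\end{align*}
and $H$ is the Euclidean divergence of $N$. Since $N$ is constant along rays, with radial component $1/w$ and tangential component $-\nabla u/w$, this divergence is $|x|^{-1}(2/w-h)$. On the graph $|x|=e^u$, so the energy density over $\Omega$ is
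\begin{align*}
\frac14H^2e^{2u}w=\frac w4\Big(\frac2w-h\Big)^2=\frac1w-h+\frac{h^2w}{4}.
\end{align*}
Replacing $u$ by $-u$ preserves $w$ and reverses the sign of $h$. Now add the two nonnegative densities and integrate.
\end{proof}

\section{Catenoidal level sets and their Willmore energy}
\label{Slevel}

\begin{definition}
\label{dS}
Let $F(p,t):=\tau\cosh(t/\tau)-f(p)$ for $(p,t)\in\Sph^2\times\R$, and define
\begin{align*}
S_\tau:=\{e^tp\ :\ F(p,t)=0\},\qquad U_\tau:=\{e^tp\ :\ F(p,t)\leq0\}.
\end{align*}
\end{definition}

Solving for $t$ gives
\begin{align}
\label{Eu}
U_\tau=\{e^tp\ :\ p\in\overline\Omega,\ |t|\leq u(p)\},\quad\text{where}\quad
\Omega:=\{r>\tau\},\quad u:=\tau\arccosh\frac f\tau.
\end{align}
Thus $S_\tau$ is the disjoint union of $\Gamma^u_\Omega$, $\Gamma^{-u}_\Omega$, and the $m$ circles $\partial\Omega$.

\begin{lemma}
\label{Lsurface}
$S_\tau$ is a closed, smoothly embedded surface of genus $g$ which bounds $U_\tau$, and $v(S_\tau)\to0$ as $\tau\searrow0$.
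\end{lemma}

\begin{proof}
The set $\{F\leq0\}$ is compact and misses $L\times\R$, so $F$ is smooth near it. At a zero of $F$, either $t\neq0$ and $\partial_tF=\sinh(t/\tau)\neq0$, or $t=0$, in which case $r=\tau$ and $|\nabla f|=1$. Hence $0$ is a regular value, and $S_\tau=\partial U_\tau$ is smoothly embedded. It is homeomorphic to the double of $\overline\Omega$, a sphere with $m$ holes, so it is connected and has genus $m-1=g$.

Let $T:=\max u=\tau\arccosh(\max f/\tau)$, which tends to $0$ with $\tau$. Then $\Vol(S_\tau)\leq\frac{4\pi}3(e^{3T}-e^{-3T})\to0$, while $\Area(S_\tau)\geq\int_\Omega e^{2u}w\,d\sigma\geq|\Omega|\to4\pi$.
\end{proof}

\begin{lemma}
\label{Lenergy}
We have $\Wcal(S_\tau)\leq8\pi-2\pi m\tau^2|\log\tau|+C\tau^2$. In particular, $\Wcal(S_\tau)<8\pi$ once $\tau$ is small enough.
\end{lemma}

\begin{proof}
We apply Lemma \ref{Lgraph} with $\Omega$ and $u$ as in \eqref{Eu}. Note that
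\begin{align*}
\nabla u=\tau Y,\qquad\text{where}\quad Y:=\frac{\nabla f}{\sqrt{f^2-\tau^2}}.
\end{align*}
On $\{r\geq\delta\}$ we have $f^2-\tau^2\geq3\delta^2/4$, so $Y$ and its first derivatives are bounded independently of $\tau$. Hence $w\leq C$ and $|h|=\tau|\Div(Y/w)|\leq C\tau$ there.

On the remaining set $A:=\{\tau<r<\delta\}$, a union of $m$ annuli, we have $f=r$, so
\begin{align*}
\frac1w=\sqrt{1-\frac{\tau^2}{r^2}},\qquad
\frac{\nabla u}{w}=\frac\tau r\,\nabla r,\qquad
h=\frac{\tau}{\sin r}\,\frac{d}{dr}\Big(\frac{\sin r}{r}\Big).
\end{align*}
Here $h/\tau$ is a fixed continuous function of $r\in(0,\delta]$, with limit $-1/3$ at $r=0$. So $|h|\leq C\tau$ on $A$ as well. Moreover,
\begin{align*}
\int_Aw\,d\sigma=2\pi m\int_\tau^\delta\frac{r\sin r}{\sqrt{r^2-\tau^2}}\,dr
\leq2\pi m\int_\tau^\delta\frac{r\,dr}{\sqrt{r^2-\tau^2}}\leq2\pi m\delta.
\end{align*}
Together these bounds give
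\begin{align}
\label{Ecost}
\int_\Omega\frac{h^2w}{2}\,d\sigma\leq C\tau^2.
\end{align}

For the other term, we have $2/w\leq2$ on $\Omega$ and $2/w\leq2-\tau^2/r^2$ on $A$. Using $|\Omega|\leq4\pi$ and $\sin r\geq r-r^3/6$, we find
\begin{align}
\label{Egain}
\int_\Omega\frac2w\,d\sigma\leq8\pi-2\pi m\tau^2\int_\tau^\delta\frac{\sin r}{r^2}\,dr
\leq8\pi-2\pi m\tau^2|\log\tau|+C\tau^2.
\end{align}
The circles $\partial\Omega$ have zero area in $S_\tau$, so by Lemma \ref{Lgraph} the left sides of \eqref{Ecost} and \eqref{Egain} add up to $\Wcal(S_\tau)$.
\end{proof}

\section{Proof of the Main Theorem}
\label{Sproof}

It remains to pass from small isoperimetric ratios to all of them. This is easy because $S_\tau$ contains an open piece of a round sphere enclosing it.

\begin{lemma}
\label{Lratio}
For each $v\in(v(S_\tau),1)$ there is a point $a\notin U_\tau$ with $v(I_a(S_\tau))=v$.
\end{lemma}

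\begin{proof}
Let $T=\max u>0$, and let $B\supset U_\tau$ be the closed ball of radius $e^T$ about the origin. Since $u=T$ on $\{r>2\delta\}$, some point $q\in\partial B$ has an open neighborhood $V\subset\R^3$ with $U_\tau\cap V=B\cap V$. For $s>1$ put $a:=sq$, so that $a\notin B$. Then $I_a(S_\tau)$ bounds the compact region $I_a(U_\tau)$. As $I_a$ scales lengths at $x$ by $|x-a|^{-2}$,
\begin{align}
\label{Eav}
\Area(I_a(S_\tau))=\int_{S_\tau}\frac{d\sigma}{|x-a|^4},\qquad
\Vol(I_a(S_\tau))=\int_{U_\tau}\frac{dx}{|x-a|^6}.
\end{align}
In particular $v(I_a(S_\tau))$ is continuous in $s$.

As $s\to\infty$, these integrals are asymptotic to $|a|^{-4}\Area(S_\tau)$ and $|a|^{-6}\Vol(S_\tau)$, so $v(I_a(S_\tau))\to v(S_\tau)$.

As $s\searrow1$, the integrands stay bounded outside $V$. Replacing $S_\tau$ and $U_\tau$ by $\partial B$ and $B$ therefore changes the integrals in \eqref{Eav} by $O(1)$. Since $I_a(B)$ is a round ball of radius $R=e^{-T}/(s^2-1)\to\infty$, we get
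\begin{align*}
\Area(I_a(S_\tau))=4\pi R^2+O(1),\qquad\Vol(I_a(S_\tau))=\tfrac{4\pi}{3}R^3+O(1),
\end{align*}
so $v(I_a(S_\tau))\to1$. The intermediate value theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMain}]
Given $g$ and $v$, use Lemmas \ref{Lsurface} and \ref{Lenergy} to choose $\tau$ with $v(S_\tau)<v$ and $\Wcal(S_\tau)<8\pi$. By Lemma \ref{Lratio} and \eqref{Einv}, some $I_a(S_\tau)$ is a closed, smoothly embedded genus $g$ surface with isoperimetric ratio $v$ and energy less than $8\pi$. The hypothesis of Theorem \ref{TMS} thus holds with $\lambda=(36\pi/v)^{1/3}$. The embedded surface $\underline S_{g,v}$ it provides minimizes $\Wcal$ among immersed, hence also among embedded, surfaces of genus $g$ and ratio $v$, and
\begin{equation*}
\Wcal(\underline S_{g,v})\leq\Wcal(I_a(S_\tau))=\Wcal(S_\tau)<8\pi.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
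The bridges of \cite{KM} have the same profile $\tau\arccosh(r/\tau)$ as ours, but there the height is the distance from the equator of $\Sph^3$, and each bridge has more energy than the two disks it replaces. The excess must be recovered on the rest of the surface, which is the role of the linearized Willmore equation. When the height is $\log|x|$, the proof of Lemma \ref{Lenergy} shows that, for small $\tau$, each bridge already has less energy than the two disks it replaces.
\end{remark}

\end{document}
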